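\documentclass[12pt]{amsart}
\usepackage[left=3cm, right=3cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity under subquadratic lower bounds]{Rigidity for the complex Monge--Amp\`ere equation under subquadratic lower bounds}
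\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An entire solution of $\det u_{i\ov j}=1$ on $\C^n$ is shown to be a quadratic polynomial if $u\geq c|z|^2(\log|z|)^{-\alpha}$ at infinity for some $\alpha<\frac1{2n}$, with no upper bound assumed. When the associated metric is complete, we determine the optimal power: $u\geq c|z|^p$ suffices exactly when $p>\max\{1,\frac{2(n-2)}{n-1}\}$.
\end{abstract}

\subjclass[2020]{Primary 32W20; Secondary 32Q25, 35J96}
\keywords{Complex Monge--Amp\`ere equation, Liouville theorem, Calabi--Yau metric}

\maketitle

\section{Introduction}

Let $n\geq2$. A smooth plurisubharmonic solution of
\begin{equation}\label{CMA}
\det u_{i\ov j}=1 \ \ \text{on $\C^n$}
\end{equation}
is a global potential of the Ricci-flat K\"ahler metric $\omega=\ddbar u$. It need not be quadratic, even when $\omega$ is complete. The simplest example is
\begin{equation}\label{shear}
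u=|z_1|^2+|z_2+z_1^2|^2+|z_3|^2+\cdots+|z_n|^2 .
\end{equation}
For $n\geq3$, complete non-flat examples with Euclidean volume growth were found by Li \cite{Li19}, Conlon--Rochon \cite{CR21} and Sz\'ekelyhidi \cite{Sze19}.

Sz\'ekelyhidi asked whether $u$ must be quadratic when it is comparable to $1+|z|^2$. After the work of Riebesehl--Schulz \cite{RS84}, Wang \cite{Wang13} and Li--Sheng \cite{LS21} under additional hypotheses, Chu--Liu \cite{CL26} proved that it must. At the same time Hu--Sheng treated weak solutions satisfying
\begin{equation}\label{paired}
c|z|^2(\log|z|)^{-\alpha}\leq u\leq C|z|^2(\log|z|)^{1-\alpha}\ \ \text{at infinity},\qquad 0\leq\alpha\leq1
\end{equation}
(see \cite[Section 1.3]{HS26}). In \cite{HS26} they then showed that the bound $u\geq c|z|^2-C$ suffices by itself. When $\omega$ is complete, B.-L. Chen obtained rigidity from a lower bound by $p$-th powers of $n$ totally real linear functions, with $p>\frac{2n}{n+1}$ (see \cite[Section 1.2]{HS26}). A quadratic upper bound by itself does not suffice; see Section \ref{sec:example}. This leads to the following question.

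\begin{problem}\label{problem}
How weak can a lower bound on a solution of \eqref{CMA} be and still force the solution to be quadratic?
\end{problem}

Our first result goes below quadratic growth with no other hypothesis.

\begin{theorem}\label{thm:log}
Let $u$ be a locally bounded plurisubharmonic solution of \eqref{CMA} in the sense of Bedford--Taylor. Suppose that
\[
u(z)\geq \frac{c|z|^2}{(\log|z|)^{\alpha}}\ \ \text{for large $|z|$},
\]
where $c>0$ and $\alpha<\frac1{2n}$. Then $u$ is a quadratic polynomial.
\end{theorem}

The case $\alpha=0$ contains the Liouville theorems of \cite{CL26} and \cite{HS26}. For $0<\alpha<\frac1{2n}$, the theorem removes the upper bound from \eqref{paired}.

Our second result finds the optimal power for complete metrics. Set
\[
p_n:=\max\Big\{1,\ \frac{2(n-2)}{n-1}\Big\}<\frac{2n}{n+1}.
\]

\begin{theorem}\label{thm:sharp}
Let $u$ be a smooth plurisubharmonic solution of \eqref{CMA} such that $\omega=\ddbar u$ is complete. Suppose that
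\[
u(z)\geq c\sum_{i=1}^n|\mathrm{Re}\,z_i|^p-C\ \ \text{on $\C^n$},
\]
where $c>0$ and $p>p_n$. Then $u$ is a quadratic polynomial.
\end{theorem}

The conclusion fails at $p=p_n$ in every dimension, even under the stronger bound $u\geq c|z|^{p}-C$. For $n=2,3$ this is shown by \eqref{shear}, which satisfies $u\geq c|z|-C$. For $n\geq4$ it is shown by the metrics of \cite{CR21,Sze19} with tangent cone $\C\times\{z_1^2+\cdots+z_n^2=0\}$. Their potentials are comparable at infinity to $|z_1^2+\cdots+z_n^2|^2+|z|^{2(n-2)/(n-1)}$.

We do not settle Problem \ref{problem} in full. We do not know whether completeness can be dropped from Theorem \ref{thm:sharp} for any $p<2$, and we do not claim that $\frac1{2n}$ is optimal.

We now describe the proofs. Theorem \ref{thm:log} is reduced to Theorem \ref{thm:sharp} by showing that the metric is smooth and complete. Suppose that $u\geq a|z|^2$ on a large ball. For fixed $a$, an upper bound for $u$ is proved in \cite{HS26}. Here $a$ tends to zero, so the dependence on $a$ is decisive. A Gr\"otzsch-type inequality for the Monge--Amp\`ere capacity first gives a bound that is exponential in $a^{-n}$ (Proposition \ref{prop:first}). Iterating a convexity argument for the twisted envelopes of Chu--Liu then reduces it to the order $a^{1-n}$, which is optimal (Proposition \ref{prop:second}). After that, the averaging method of Hu--Sheng bounds the Laplacian.

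For Theorem \ref{thm:sharp}, we count polynomials to show that the volume growth is Euclidean, and pass to a tangent cone at infinity. If the coordinate functions become algebraically dependent there, their image is a singular variety. It carries a holomorphic form of such small weight that the Bochner formula is violated.

\bigskip

Sections \ref{sec:sublevel} and \ref{sec:envelope} contain the two upper bounds. Section \ref{sec:gap}, which is independent of them, proves a gap theorem for complete metrics. The main results are deduced in Section \ref{sec:proofs}. We write $\beta=\ddbar|z|^2$, $\Delta=\sum_i\de_i\de_{\ov i}$ and $\MA(w)=(\ddbar w)^n$, and $B_R$ is the Euclidean ball of radius $R$ about the origin.

\section{Estimates on sublevel sets}\label{sec:sublevel}

In this section and the next, $0<a\leq\frac12$, and $u\in C^\infty(\ov B_L)$ is plurisubharmonic with
\begin{equation}\label{local}
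\det u_{i\ov j}=1,\qquad u\geq a|z|^2,\qquad u(0)\leq1 .
\end{equation}
All constants depend only on $n$.

\begin{proposition}\label{prop:first}
There is a constant $C_1$ with the following property. Put $N=C_1a^{-n}\log(1/a)$. If $L\geq e^N$, then $u\leq e^N$ on $\ov B_1$.
\end{proposition}

We assume $L\geq e^N$ with $C_1$ large. For $1<t<aL^2$, let $\Omega_t$ be the component of $\{u<t\}$ containing the origin. It is a hyperconvex domain in $B_{\sqrt{t/a}}$, and $u=t$ on its boundary.

Let $\mathcal E_0(\Omega)$ be the class of bounded plurisubharmonic functions on $\Omega$ with zero boundary values and finite Monge--Amp\`ere mass, and put $e(w)=\int_\Omega(-w)\MA(w)$. We use three standard facts \cite{BT82,Ceg98,GZ17}.
\begin{enumerate}
\item[(P1)] If $w\leq w'$ in $\mathcal E_0(\Omega)$, then $e(w')\leq e(w)$.
\item[(P2)] If $\phi$ is the largest plurisubharmonic minorant of a bounded continuous function $f$, then $\MA(\phi)$ is carried by $\{\phi=f\}$.
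\item[(P3)] If $w\leq w'$ are bounded and plurisubharmonic, then $\mathbf 1_{\{w=w'\}}\MA(w)\leq\MA(w')$.
\end{enumerate}

\subsection{An inscribed ball}

The first lemma is a form of B\l ocki's inequality \cite{Blo93}.

\begin{lemma}\label{lem:blocki}
Let $w\in\mathcal E_0(\Omega_t)$ be continuous, and let $H=(-w)^{(n+1)/2}$, extended by zero. If $\psi$ is smooth and plurisubharmonic on $\C^n$ with oscillation at most $A$ on $\Omega_t$, then
\[
\int\sqrt{-1}\de H\wedge\ov\de H\wedge(\ddbar\psi)^{n-1}\leq CA^{n-1}e(w).
\]
\end{lemma}

\begin{proof}
We may assume $-A\leq\psi\leq0$ on $\Omega_t$. The left side is a constant multiple of $\int(-w)^n\ddbar w\wedge(\ddbar\psi)^{n-1}$. Let $S$ be a product of $n-1$ factors, each equal to $\ddbar w$ or $\ddbar\psi$. For $k\geq1$,
\[
\int(-w)^{k+1}\ddbar\psi\wedge S=\int\psi\,\ddbar(-w)^{k+1}\wedge S\leq(k+1)A\int(-w)^k\ddbar w\wedge S.
\]
Apply this for $k=n-1,\dots,1$. The integrations by parts are justified by first replacing $-w$ with $(-w-\delta)_+$.
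\end{proof}

\begin{lemma}\label{lem:ball}
The domain $\Omega_4$ contains a closed ball of radius $r=ca^{3n/2}$.
\end{lemma}

\begin{proof}
Take $w=u-4$ on $\Omega_4$ and $\psi=|z|^2$ in Lemma \ref{lem:blocki}. This gives $\int|\nabla H|^2\leq Ca^{1-2n}$. Where $D^2u\geq0$, we have $\det D^2u\leq4^n(\det u_{i\ov j})^2=4^n$. The Alexandrov maximum principle on $\Omega_3$ therefore gives $2\leq Ca^{-1/2}|\Omega_3|^{1/2n}$. Hence $\int H^2\geq|\Omega_3|\geq ca^n$.

Let $y\in\de\Omega_4$ and $r\leq1$. By the maximum principle, each circle $\{y+e^{i\theta}\xi\}$ with $|\xi|\leq3r$ contains a point at which $u\geq4$, and $H$ vanishes there. The Poincar\'e inequality on these circles yields
\[
\int_{B_{3r}(y)}H^2\leq Cr^2\int_{B_{3r}(y)}|\nabla H|^2 .
\]
If $\Omega_4$ contains no closed ball of radius $r$, then it is covered by such balls with bounded overlap. Summing, we get $ca^n\leq Cr^2a^{1-2n}$, which is false for $r=ca^{3n/2}$ with $c$ small.
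\end{proof}

\subsection{Decay of the capacity}

Let $K=\ov{B_r(x_0)}\subset\Omega_4$ be this ball. For $t\geq4$, let $h_t$ be the relative extremal function of $K$ in $\Omega_t$. It is continuous, belongs to $\mathcal E_0(\Omega_t)$ and equals $-1$ on $K$, and $\MA(h_t)$ is supported on $K$. Thus $\gamma(t):=e(h_t)$ is the total mass of $\MA(h_t)$.

\begin{lemma}\label{lem:series}
If $k\geq1$ and $2^{k+2}<aL^2$, then $\gamma(2^{k+2})\leq C(ak)^{-n}$.
\end{lemma}

\begin{proof}
Choose $C_0$ so that $2t^{-n}\int_{\Omega_{2t}}\beta^n\leq C_0a^{-n}$ for all $t$. Put $\ve=(2C_0)^{-1/n}$ and $x(t)=\gamma(t)^{-1/n}$. Since $(u-8)/4\leq h_8$ on $\Omega_8$, (P1) gives $\gamma(8)\leq C_0a^{-n}$. In particular $x(8)\geq\ve a$.

Now let $t\geq8$ and $s>0$. On $\Omega_{2t}$, put $\vp=s(u-2t)/t$ and
\[
f=\begin{cases}\min\{\vp,\ h_t-s\}&\text{in $\Omega_t$},\\ \vp&\text{elsewhere}.\end{cases}
\]
Both $\vp$ and $h_t-s$ equal $-s$ on $\de\Omega_t$, so $f$ is continuous. It lies above a large multiple of $\vp$. Its largest plurisubharmonic minorant $\phi$ is therefore bounded, with zero boundary values.

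By (P2), $\MA(\phi)$ is carried by $\{\phi=\vp\}$ and $\Omega_t\cap\{\phi=h_t-s\}$. We have $-\phi\leq2s$ on the first set and $-\phi\leq1+s$ on the second. By (P3), $\phi\in\mathcal E_0(\Omega_{2t})$ and
\[
e(\phi)\leq C_0a^{-n}s^{n+1}+(1+s)\gamma(t).
\]
Since $\phi\leq-(1+s)$ on $K$, we have $\phi\leq(1+s)h_{2t}$. Choosing $s=\ve a/x(t)$ and using (P1), we obtain
\[
(1+s)^{n+1}\gamma(2t)\leq e(\phi)\leq\big(1+\tfrac32s\big)\gamma(t)\leq(1+s)^{3/2}\gamma(t).
\]
Hence $x(2t)^2\geq(1+s)x(t)^2=x(t)^2+\ve a\,x(t)$. When $x(t)\geq\ve a$, this implies $x(2t)\geq x(t)+\ve a/3$. The lemma follows by induction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:first}}

Let $T=2^{k+2}$ with $k\geq\log(1/a)$ and $T<aL^2$. Suppose that $\ov B_1\not\subset\Omega_T$. We will show that $k\leq Ca^{-n}\log(1/a)$, which proves the proposition.

For $\xi\neq0$, let $\varrho(\xi)$ be the largest number such that $x_0+\zeta\xi\in\Omega_T$ for all $|\zeta|<\varrho(\xi)$. Since $\Omega_T$ is pseudoconvex, $-\log\varrho$ is plurisubharmonic. It is also logarithmically homogeneous, so its mean on the unit sphere is within $C$ of its maximum there. By assumption $\varrho\leq3a^{-1/2}$ at some unit vector. Hence $\varrho\leq R_1:=Ca^{-1/2}$ on at least half of the unit sphere.

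Let $\ell$ be the complex line through $x_0$ in such a direction, and put $H=(-h_T)^{(n+1)/2}$. On $\ell$, we have $H=1$ on the disc of radius $r$ about $x_0$. By the maximum principle for $u$, the function $H$ has a zero on each concentric circle of radius between $R_1$ and $2R_1$.

Let $E_\ell$ be the Dirichlet integral of $H|_\ell$. On one of these circles $\int|\de_\theta H|^2d\theta\leq E_\ell/\log2$, so $H\leq CE_\ell^{1/2}$ on it. Integration along radii shows that the mean of $H$ on the same circle is at least $1-(E_\ell\log(2R_1/r))^{1/2}$. Therefore $E_\ell\geq c/\log(1/a)$.

Choose a smooth plurisubharmonic $\psi$ that equals $\log|z-x_0|^2$ outside $K$ and is at least $\log(r^2/4)$ on $K$. Its oscillation on $\Omega_T$ is at most $Ck$. Since $H$ is constant on $K$, Crofton's formula identifies the left side in Lemma \ref{lem:blocki} with a constant multiple of the mean of $E_\ell$ over all lines through $x_0$. Together with Lemma \ref{lem:series}, this gives
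\[
\frac{c}{\log(1/a)}\leq Ck^{n-1}\gamma(T)\leq\frac{C}{a^nk},
\]
which is the desired bound on $k$. \qed

\section{Twisted envelopes and the second upper bound}\label{sec:envelope}

We continue to assume \eqref{local}.

\begin{proposition}\label{prop:second}
There is a constant $C_2$ such that, if $\log L\geq C_2a^{-2n}\log(1/a)$, then $u\leq C_2a^{1-n}$ on $\ov B_1$.
\end{proposition}

The quadratic solution $a^{1-n}|z_1|^2+a(|z_2|^2+\cdots+|z_n|^2)$ shows that the power of $a$ in the conclusion cannot be improved.

\subsection{Two envelope lemmas}

For $1\leq R\leq L/2$, put
\[
f=u-\frac a2|z|^2,\qquad g_R=\frac a8(|z|^2+R^2).
\]
Then $f\geq u/2\geq\frac a2|z|^2$, so $g_R\leq f$ on $B_L\setminus B_R$. Hence $f_R=\min\{f,g_R\}$ extends continuously to $\C^n$ by $g_R$. Let $F_R$ be the largest plurisubharmonic minorant of $f_R$ on $\C^n$. It is nonnegative and increases with $R$. The next two lemmas are local, quantitative versions of arguments in \cite[Section 3]{CL26}.

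\begin{lemma}\label{lem:envelope}
We have $F_R\leq Ca^{1-n}(1+|z|^2)$ on $\C^n$.
\end{lemma}

\begin{proof}
Put $\Lambda=n(2/a)^{n-1}$, so that $\Delta g_R\leq\Lambda$. At a point where $\ddbar f\geq0$, the eigenvalues of $(u_{i\ov j})$ are at least $a/2$, and the equation gives $\Delta f\leq\Lambda$.

Let $\rho_\ve$ be radial mollifiers. There is a constant $\sigma>0$ such that $\chi*\rho_\ve=\chi+\sigma\ve^2\Delta\chi+o(\ve^2)$ locally uniformly for smooth $\chi$, with no error term if $\chi$ is quadratic. The plurisubharmonic function $G=F_R*\rho_\ve-2\Lambda\sigma\ve^2$ then satisfies $G\leq g_R$.

If $G-f$ were positive somewhere, it would have a positive maximum at some $x\in B_R$. There $\ddbar f\geq\ddbar G\geq0$, so
\[
G(x)\leq(f*\rho_\ve)(x)-2\Lambda\sigma\ve^2\leq f(x)-\Lambda\sigma\ve^2+o(\ve^2).
\]
This is impossible for small $\ve$. Thus $G\leq f_R$, and hence $G\leq F_R$. Dividing by $\ve^2$ and letting $\ve\to0$ gives $\Delta F_R\leq2\Lambda$ in distributions.

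Since $F_R(0)\leq1$, the mean of $F_R$ on $\de B_s$ is at most $1+2\Lambda s^2/n$. As $F_R\geq0$, the submean inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $2\leq R\leq L/2$, and let $w\leq f$ be plurisubharmonic near $\ov B_R$. If $0<\theta<1$ and $\theta w\leq aR^2/16$ on $\ov B_R$, then
\[
\theta w+(1-\theta)F_{R/2}\leq F_R\ \ \text{on $B_R$}.
\]
\end{lemma}

\begin{proof}
Call the left side $G$. On $\ov B_R$ we have $G\leq f$ and $G\leq aR^2/16+g_{R/2}\leq g_R$. On $\de B_R$ we have $G\leq\frac7{32}aR^2$. Consider the plurisubharmonic function
\[
\chi=\frac a4R^2\Big(1+\log\frac{|z|}R\Big).
\]
The inequalities $1+\log x\leq2x^2$ and $1+\log x\leq(1+x^2)/2$ give $\chi\leq f_R$ on $\C^n$. Also $\chi>G$ on $\de B_R$. So $\max\{G,\chi\}$ on $B_R$, extended by $\chi$, is a plurisubharmonic minorant of $f_R$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:second}}

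Let $N$ be as in Proposition \ref{prop:first}. Fix $J\geq2$ with $2^{J+1}e^N\leq L$, and write $v_j=F_{2^j}$ for $0\leq j\leq J$.

By Lemma \ref{lem:envelope}, we may apply Lemma \ref{lem:glue} with $w=v_J$, $R=2^j$ and $\theta=ca^n$, for every $1\leq j\leq J$. This gives $v_J-v_j\leq(1-\theta)(v_J-v_{j-1})$ on $\ov B_1$. Therefore
\begin{equation}\label{geometric}
v_J-v_{J-1}\leq(1-\theta)^{J-1}v_J\ \ \text{on $\ov B_1$}.
\end{equation}

Next take $R=2^J$. Proposition \ref{prop:first}, applied to $R^{-2}u(Rz)$, gives $u\leq e^NR^2$ on $\ov B_R$. So Lemma \ref{lem:glue} also applies with $w=u/2$ and with $\theta'=ae^{-N}/16$ in place of $\theta$. Combining it with \eqref{geometric}, we find
\[
\frac u2\leq v_J+\frac{v_J-v_{J-1}}{\theta'}\leq\Big(1+\frac{(1-\theta)^{J-1}}{\theta'}\Big)v_J\ \ \text{on $\ov B_1$}.
\]
We have $(1-\theta)^{J-1}\leq\theta'$ for some $J\leq Ca^{-2n}\log(1/a)$, and this $J$ is admissible if $C_2$ is large. Then $u\leq4v_J\leq Ca^{1-n}$ on $\ov B_1$. \qed

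\section{A gap theorem for complete metrics}\label{sec:gap}

\begin{proposition}\label{prop:gap}
Let $\omega$ be a complete K\"ahler metric on $\C^n$ with $\omega^n=\beta^n$, and let $d$ be the distance from the origin. If $|z|\leq C(1+d)^D$ for some $D<2/p_n$, then $\omega$ has constant coefficients.
\end{proposition}

Write $M=(\C^n,\omega)$, which is Ricci-flat. In this section $B(x,r)$ is a geodesic ball, $B(r)=B(0,r)$, and constants may depend on $D$.

\subsection{Volume growth}

The next proof uses dimension counting in the manner of Colding--Minicozzi \cite{CM97}. For nonnegative bisectional curvature, a related result is due to Liu \cite{Liu16}.

\begin{lemma}\label{lem:volume}
The manifold $M$ has Euclidean volume growth.
\end{lemma}

\begin{proof}
\step{1} For each $k\geq1$ there is $r_k\geq k$ such that, with $\ve=k^{-1/2}$,
\begin{equation}\label{covering}
\int_{B(2r_k)}\frac{\ve^{2n}\,dV(x)}{|B(x,\ve r_k)|}\geq c .
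\end{equation}

Consider the Hermitian forms $q_r(f)=\int_{B(r)}|f|^2$ on the polynomials of degree at most $k$, a space of dimension $N_k\geq k^n/n!$. We have $\det q_r=O(r^{(2Dk+2n)N_k})$. So there is $r=r_k\geq k$ with $\det q_{4r}\leq4^{(2Dk+2n+1)N_k}\det q_r$. Since $q_{4r}\geq q_r$, there is a subspace $W$ of dimension at least $N_k/2$ on which $q_{4r}\leq e^{Ak}q_r$, where $A=A(n,D)\geq1$.

Put $\phi=Akd^2/r^2$. For $f\in W$, put $F=|f|^2e^{-\phi}$. Then
\begin{equation}\label{concentrate}
\int_{B(4r)\setminus B(2r)}F\leq e^{-3Ak}q_r(f)\leq\int_{B(r)}F.
\end{equation}
By Laplacian comparison and the subharmonicity of $\log|f|^2$, we have $\Delta_\omega F\geq-Ckr^{-2}F$ weakly. Thus $F\cosh(C\sqrt k\,s/r)$ is subharmonic on $M\times\R_s$. The mean value inequality \cite{LSc84} gives
\[
F(x)\leq\frac{C}{|B(x,\ve r)|}\int_{B(4r)}F\qquad\text{for $x\in B(2r)$}.
\]
Hence, if $(f_i)$ is an orthonormal basis of $W$ in $L^2(B(4r),e^{-\phi})$, then $\sum_i|f_i|^2e^{-\phi}\leq C/|B(x,\ve r)|$ at each $x\in B(2r)$. By \eqref{concentrate}, the integral of this sum over $B(2r)$ is at least $N_k/4$. This proves \eqref{covering}.

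\step{2} The volume ratios $|B(r_k)|/r_k^{2n}$ do not tend to zero.

By Bishop--Gromov, the integrand in \eqref{covering} is nondecreasing in $\ve$. So \eqref{covering} holds for all $\ve\in[k^{-1/2},1]$. Let $(X,o,\nu)$ be a subsequential limit of $(M,r_k^{-2}\omega,0)$ with its renormalized limit measure \cite{CC97}. Then
\[
\int_{\ov B(o,2)}\frac{\ve^{2n}\,d\nu(x)}{\nu(B(x,\ve))}\geq c\qquad\text{for all $0<\ve\leq1$}.
\]
The integrand is bounded and decreases as $\ve\downarrow0$. Hence there are a constant $C'$ and a set of positive $\nu$-measure on which $\nu(B(x,\ve))\leq C'\ve^{2n}$ for all $\ve\leq1$. It follows that $\mathcal H^{2n}(X)>0$. A collapsed limit has Hausdorff dimension at most $2n-1$ by \cite[Theorem 3.1]{CC97}. So the sequence does not collapse, and the lemma follows from Bishop--Gromov.
\end{proof}

\subsection{Tangent cones at infinity}

We use the following facts about a complete Ricci-flat K\"ahler manifold with Euclidean volume growth. They are due to Cheeger--Colding--Tian \cite{CC97,CCT02}, Donaldson--Sun \cite{DS14,DS17} and Liu--Sz\'ekelyhidi \cite{LSz21}.
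\begin{enumerate}
\item[(T1)] Each tangent cone at infinity $Z$ is a metric cone, with radial function $r$. Its singular set is closed and has Hausdorff dimension at most $2n-4$. On the regular set the convergence is smooth, and the limit metric $\omega_Z$ is a constant multiple of $\ddbar r^2$.
\item[(T2)] The cone $Z$ is a normal affine variety whose smooth locus is the regular set. The dilations lie in a linear torus action, and the coordinate ring $\C[Z]$ is spanned by homogeneous holomorphic functions. Holomorphic functions on a ball about the vertex have orthogonal expansions in these.
\item[(T3)] The set $\mathcal S$ of degrees of homogeneous holomorphic functions is discrete and does not depend on $Z$.
\end{enumerate}
We say that a form has \emph{weight} $w$ if dilation by $\lambda$ multiplies it by $\lambda^w$.

\begin{lemma}\label{lem:weight}
Let $\eta\neq0$ be a holomorphic $m$-form on a resolution of $Z$, with $m\geq1$, and suppose that it has weight $w$. Then $w\geq m$. If $w=m$, then $\eta$ is parallel on the regular set. In particular, every nonconstant homogeneous holomorphic function has degree at least $1$.
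\end{lemma}

\begin{proof}
The function $r^2$ is continuous and plurisubharmonic on the resolution. By the Chern--Levine--Nirenberg inequality, $\eta\wedge\ov\eta\wedge\omega_Z^{n-m}$ has locally finite mass. So $|\eta|$ is square integrable on the link $\{r=1\}$.

Suppose $w\leq m$, and choose $0<\delta\leq\frac13$ with $\tau:=\delta(m-w)<2n-2$. Since $\omega_Z$ is Ricci-flat, the Bochner formula shows that $\log|\eta|$ is subharmonic on the regular set, and hence so is $G=|\eta|^\delta$. This function is homogeneous of degree $-\tau$. On the regular part of the link it therefore satisfies
\[
\Delta_{\rm link}G\geq\lambda G,\qquad\lambda=\tau(2n-2-\tau)\geq0,
\]
and it lies in $L^6$. For a cutoff function $\chi$ supported in the regular part,
\[
\int\chi^2\Big(\frac12|\nabla G|^2+\lambda G^2\Big)\leq2\int G^2|\nabla\chi|^2\leq2\|G\|_{L^6}^2\|\nabla\chi\|_{L^3}^2 .
\]
The link has dimension $2n-1$, and its singular set has zero $\mathcal H^{2n-4}$-measure. So we can let $\chi\to1$ with $\|\nabla\chi\|_{L^3}\to0$. Then $\lambda=0$, that is, $w=m$, and $|\eta|$ is constant. The Bochner formula gives $\nabla\eta=0$. For the last assertion, take $\eta=df$.
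\end{proof}

\subsection{An algebraic lemma}

The next lemma is a local statement of Kobayashi--Ochiai type. Its proof uses the Skoda complex, for which see \cite[Section 9.6]{Laz04}.

\begin{lemma}\label{lem:algebra}
Let $Y$ be a normal affine variety of dimension $m\geq1$, and let $\mathfrak a$ be an ideal whose zero set is a single point $0$. Let $\mu:\tilde Y\to Y$ be a projective resolution with $\mathfrak a\mathcal O_{\tilde Y}=\mathcal O(-E)$. If every regular $m$-form on $\tilde Y$ vanishes along $(m-1)E$, then $\mathfrak a$ is generated by $m$ elements near $0$.
\end{lemma}

\begin{proof}
Put $J_k=\mu_*\mathcal O(K_{\tilde Y}-kE)$. By hypothesis $J_0=\cdots=J_{m-1}=:J$. Since $\dim\mu^{-1}(0)\leq m-1$, general combinations $x_1,\dots,x_m$ of generators of $\mathfrak a$ generate $\mathcal O(-E)$ near $\mu^{-1}(0)$. Their Koszul complex
\[
0\to\Lambda^m\C^m\otimes\mathcal O(K_{\tilde Y})\to\cdots\to\C^m\otimes\mathcal O(K_{\tilde Y}-(m-1)E)\to\mathcal O(K_{\tilde Y}-mE)\to0
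\]
is exact there. As $-E$ is $\mu$-nef, all its terms have vanishing higher direct images, by the relative Kawamata--Viehweg theorem. So its direct image is exact near $0$. This says that the Koszul complex of $x=(x_1,\dots,x_m)$ on $J$ is acyclic and that $J_m=(x)J$. In particular
\begin{equation}\label{skoda}
\mathfrak aJ=\mathfrak aJ_{m-1}\subset J_m=(x)J.
\end{equation}

Pass to the completed local ring $R$ at $0$. It is normal and finite over $P=\C[[x_1,\dots,x_m]]$. By acyclicity, $J$ is a maximal Cohen--Macaulay module. It is thus free over $P$ and reflexive over $R$. It agrees with the canonical module on the smooth locus, so $J\cong\mathrm{Hom}_P(R,P)$. Since $R$ is normal, it is reflexive over $P$, and hence $R\cong\mathrm{Hom}_P(J,P)$ as $R$-modules.

By \eqref{skoda}, each $y\in\mathfrak a$ acts on the free module $J$ by a matrix with entries in $(x)P$. It acts on $R$ by the transposed matrix. So $y=y\cdot1\in(x)R$, and $\mathfrak aR=(x)R$.
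\end{proof}

\subsection{Proof of Proposition \ref{prop:gap}}

Choose $D'\notin\mathcal S$ with $D<D'<2/p_n$. Let $\|f\|_r^2$ be the mean of $|f|^2$ over the ball of radius $r$.

\step{1} There is $r_0$ such that $\|f\|_{2r}\leq2^{D'}\|f\|_r$ for all $r\geq r_0$ and all complex linear forms $f$ on $\C^n$.

We use the three-circle argument of \cite{DS17}. For large $r$ and holomorphic $f$, the inequality $\|f\|_{2r}>2^{D'}\|f\|_r$ implies $\|f\|_{4r}>2^{D'}\|f\|_{2r}$. Otherwise, rescaling produces a holomorphic function on the ball of radius $4$ in a tangent cone, with $\|f\|_2=1$, $\|f\|_1\leq2^{-D'}$ and $\|f\|_4\leq2^{D'}$. Write $\|f\|_r^2=\sum_{s\in\mathcal S}c_sr^{2s}$ with $c_s\geq0$. Then
\[
\sum_{s\in\mathcal S}c_s4^s\big(4^{s-D'}+4^{D'-s}-2\big)\leq0,
\]
which is impossible because $D'\notin\mathcal S$. A linear form violating the claim would therefore grow at least like $r^{D'}$, contrary to the hypothesis.

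\step{2} Some tangent cone $Z$ carries linearly independent homogeneous holomorphic functions $y_1,\dots,y_n$, of degrees $d_i\in[1,D']$, such that either $dy_1\wedge\cdots\wedge dy_n\equiv0$ or all $d_i=1$.

Let $r_j\to\infty$, and choose bases of the linear forms that are orthonormal for $\|\cdot\|_{r_j}$. By Step 1, the mean value inequality and the gradient estimate \cite{CY75}, a subsequence converges to holomorphic functions $f_1,\dots,f_n$ on a tangent cone $Z$. They are linearly independent, vanish at the vertex, and grow at most like $r^{D'}$.

The form $dz_1\wedge\cdots\wedge dz_n$ is parallel on $M$. Hence $df_1\wedge\cdots\wedge df_n$ is parallel on $Z$, so it is zero or has weight $n$. After a change of basis, the top-degree homogeneous parts $y_i$ of the $f_i$ are linearly independent. By Lemma \ref{lem:weight}, $d_i\geq1$. The form $dy_1\wedge\cdots\wedge dy_n$ is the component of weight $\sum d_i$ of $df_1\wedge\cdots\wedge df_n$. If it is nonzero, then $\sum d_i=n$.

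\step{3} The form $dy_1\wedge\cdots\wedge dy_n$ does not vanish identically.

Suppose that it does. Then $\C[y_1,\dots,y_n]$ has dimension $m$ with $1\leq m\leq n-1$. Its normalization is a graded subring of $\C[Z]$, because $Z$ is normal. Let $Y$ be the corresponding variety, $\mathfrak m$ the maximal ideal of its vertex, and $\mathfrak a=(y_1,\dots,y_n)$. The zero set of $\mathfrak a$ is the vertex.

By Lemma \ref{lem:weight}, the homogeneous elements of $\mathfrak m\mathfrak a$ have degree at least $2$. Since $d_i\leq D'<2$, the $y_i$ are linearly independent modulo $\mathfrak m\mathfrak a$. Thus $\mathfrak a$ needs $n$ generators at the vertex.

Take $\mu:\tilde Y\to Y$ and $E$ as in Lemma \ref{lem:algebra}. The space of regular $m$-forms on $\tilde Y$ does not depend on the resolution, so it is spanned by homogeneous forms. Let $\sigma\neq0$ be one of these, of weight $w$. The map $Z\to Y$ is dominant, so $\sigma$ pulls back to a nonzero holomorphic form on a suitable resolution of $Z$. Lemma \ref{lem:weight} gives
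\[
w\geq m>(m-1)D'.
\]
The second inequality is trivial for $m=1$. For $m\geq2$ it follows from $D'<\frac{n-1}{n-2}\leq\frac m{m-1}$.

The function $\varrho=\sum_i|y_i|^{1/d_i}$ is proper on $Y$ and homogeneous of degree one. We have $|y|\geq c\varrho^{D'}$ where $\varrho\leq1$, and $\int_{\{\varrho\leq s\}}|\sigma\wedge\ov\sigma|=Cs^{2w}$. Consequently
\[
\int_{\{\varrho\leq1\}}\frac{|\sigma\wedge\ov\sigma|}{|y|^{2(m-1)}}<\infty .
\]
On $\tilde Y$, the function $|y|$ is locally comparable to the modulus of an equation of $E$. So $\sigma$ vanishes along $(m-1)E$. By Lemma \ref{lem:algebra}, $\mathfrak a$ is generated by $m<n$ elements at the vertex, a contradiction.

\step{4} Conclusion.

By Steps 2 and 3 and Lemma \ref{lem:weight}, the $dy_i$ form a parallel coframe. After a linear change, $y:Z\to\C^n$ is a local isometry on the regular set, and homogeneity gives $|y|=r$. So $y$ is finite, hence surjective. The unit ball of $Z$ therefore has at least the Euclidean volume. By volume convergence and the equality case of Bishop--Gromov, $M$ is isometric to Euclidean space. In flat holomorphic coordinates the $z_i$ are entire functions of growth $D<2$, so they are affine. Thus $\omega$ has constant coefficients. \qed

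\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:sharp}}

We may assume $p<2$ and $u\geq1$. Since $\Delta_\omega u=n$, there is a constant $b=b(n)>0$ such that $u(x)+b(R^2-s^2)$ is harmonic on $(\C^n,\omega)\times\R_s$. It is positive on the ball of radius $R$ about $(0,0)$. The Harnack inequality of Cheng--Yau \cite{CY75} gives $u\leq C(1+d)^2$, where $d$ is the $\omega$-distance from the origin.

Hence $|\mathrm{Re}\,z_i|\leq C(1+d)^D$ with $D=2/p\in(1,2/p_n)$. These functions are harmonic, so the gradient estimate yields $|dz_i|_\omega\leq C(1+d)^{D-1}$. Integrating, we get $|z|\leq C(1+d)^D$.

By Proposition \ref{prop:gap}, $u$ is the sum of a Hermitian quadratic form and an entire pluriharmonic function. The latter is bounded below by $-C|z|^2$, so it is a polynomial of degree at most two. \qed

\subsection{Smooth approximation}

From now on $u$ is as in Theorem \ref{thm:log}. We may assume $\alpha>0$. After adding a constant to $u$, we have
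\[
u(z)\geq a(|z|)|z|^2\ \ \text{on $\C^n$},\qquad a(r):=c_0(\log(e+r))^{-\alpha},
\]
for some $0<c_0\leq\frac12$.

\begin{lemma}\label{lem:approx}
On each ball $B_L$, the function $u$ is the decreasing limit of plurisubharmonic solutions $u_k\in C^\infty(\ov B_L)$ of $\det(u_k)_{i\ov j}=1$.
\end{lemma}

\begin{proof}
The mollifications $u^k=u*\rho_{1/k}$ decrease to $u$ and satisfy $\MA(u^k)\geq\beta^n$ (see \cite{EGZ11}). Let $u_k$ be the smooth solution on $\ov B_L$ with boundary values $u^k$ \cite{CKNS85}. By comparison, $u_k\geq u^k$ and the sequence $(u_k)$ decreases.

Extended by $u^k$ outside $B_L$, each $u_k$ is plurisubharmonic with $\MA(u_k)\geq\beta^n$. The limit $\tilde u$ satisfies $\tilde u\geq u$ and $\MA(\tilde u)\geq\MA(u)$, and it equals $u$ outside $\ov B_L$. The comparison principle on $B_{L+1}$ gives $\tilde u=u$.
\end{proof}

\subsection{The Laplacian estimate}

We use the averaging operator and the contact argument of Hu--Sheng \cite{HS26}; see also \cite{DHH26}. Let $\mathcal B_s$ and $\mathcal M_s$ denote the means over balls and spheres of radius $s$. For $0<t\leq1$, put
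\[
\mathcal G_tw=\frac2{t^2}\int_0^ts\,\mathcal B_sw\,ds,\qquad Q_tw=\mathcal G_tw-w.
\]
For smooth subharmonic $w$, the divergence theorem gives
\begin{equation}\label{green}
0\leq Q_tw\leq\mathcal M_tw-w=\frac{t^2}n\Delta\mathcal G_tw .
\end{equation}

\begin{proposition}\label{prop:laplacian}
We have $\Delta u\leq C(\log(e+|z|))^4$ in distributions.
\end{proposition}

\begin{proof}
Put $R_j=2^j$ and $a_j=a(R_j)$. Fix a large integer $J$. Let $w$ be one of the approximations of Lemma \ref{lem:approx} on $B_{4R_J^2}$, with $w(0)\leq u(0)+1$. The constants below, and the large integer $j_0$, are independent of $J$, $w$ and $t$.

\step{1} For $j_0\leq j\leq J$,
\begin{equation}\label{upper}
w\leq Cj^{(n-1)\alpha}R_j^2\ \ \text{on $\ov B_{2R_j}$}.
\end{equation}

Take $R=2R_j$. The function $R^{-2}w(Rz)$ satisfies \eqref{local} with $L=R$ and $a=a(R^2)$, which is comparable to $j^{-\alpha}$. Since $2n\alpha<1$, we have $\log R\geq C_2a^{-2n}\log(1/a)$ for large $j$. So Proposition \ref{prop:second} applies.

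\step{2} Define
\[
\Psi_j=\frac{a_j}2\Big(|z|^2+R_j^2\log\Big(1+\frac{|z|^2}{R_j^2}\Big)\Big),\qquad\kappa_j=\max_{\de B_{R_j}}\frac{Q_tw}{w-\Psi_j}.
\]
Then $\kappa_j\leq Cj$, and
\begin{equation}\label{contact}
Q_tw\leq\kappa_j(w-\Psi_j)+Cj^2t^2\ \ \text{on $\ov B_{R_j}$}.
\end{equation}

We have $\ddbar\Psi_j\geq\frac{a_j}2\beta$ everywhere, $0\leq\Psi_j\leq w$ on $\ov B_{R_j}$, and $w-\Psi_j\geq a_jR_j^2/7$ on $\de B_{R_j}$. With \eqref{upper}, this gives $0<\kappa_j\leq Cj^{n\alpha}\leq Cj$.

If $Q_tw-\kappa_j(w-\Psi_j)$ is positive somewhere in $\ov B_{R_j}$, it has an interior maximum point $x$. Let $U$ and $V$ be the complex Hessians of $w$ and $\mathcal G_tw$ at $x$. Then
\[
V+\tfrac12\kappa_ja_jI\leq(1+\kappa_j)U .
\]
Concavity of $\det^{1/n}$ gives $\det V\geq1$, so $\tr(U^{-1}V)\geq n$. Taking the trace against $U^{-1}$, we obtain $\tr\,U^{-1}\leq2n/a_j$. Hence $\tr\,U\leq Ca_j^{1-n}\leq Cj$ and $\tr\,V\leq Cj^2$. By \eqref{green}, the maximum is at most $Q_tw(x)\leq Cj^2t^2$.

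\step{3} Iteration.

On $\de B_{R_{j-1}}$, for $j$ large,
\[
\Psi_j-\Psi_{j-1}=\frac{R_{j-1}^2}2\Big(a_j\big(1+4\log\tfrac54\big)-a_{j-1}(1+\log2)\Big)\geq ca_jR_j^2,
\]
because $4\log\frac54>\log2$ and $a_j/a_{j-1}\to1$. By \eqref{upper}, it follows that $w-\Psi_j\leq(1-cj^{-n\alpha})(w-\Psi_{j-1})$ on this sphere. Inserting this in \eqref{contact} gives
\[
\kappa_{j-1}\leq(1-cj^{-n\alpha})\kappa_j+Cj^34^{-j}t^2 .
\]
Therefore
\[
\kappa_j\leq Cj^34^{-j}t^2+CJ\prod_{i=j+1}^J(1-ci^{-n\alpha}).
\]
For fixed $j$, the last term tends to zero as $J\to\infty$, since $n\alpha<1$.

Insert this bound and \eqref{upper} in \eqref{contact}. Let $w$ decrease to $u$, and then let $J\to\infty$. We obtain $Q_tu\leq Cj^4t^2$ on $B_{R_j}$. Finally, $t^{-2}Q_tu\to\frac1{2(n+1)}\Delta u$ in distributions as $t\to0$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:log}}

By Proposition \ref{prop:laplacian}, $u\in W^{2,q}_{\rm loc}$ for every finite $q$. A plurisubharmonic solution of \eqref{CMA} in $W^{2,q}_{\rm loc}$ with $q>n(n-1)$ is smooth, by B\l ocki--Dinew \cite{BD11}. The equation and the Laplacian bound then give
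\[
\ddbar u\geq c(\log(e+|z|))^{-4(n-1)}\beta ,
\]
so the metric is complete. Since $u\geq c|z|^p-C$ for every $p\in(p_n,2)$, Theorem \ref{thm:sharp} applies. \qed

\subsection{An upper bound does not suffice}\label{sec:example}

We record an example on $\C^2$; for larger $n$, add $|z_3|^2+\cdots+|z_n|^2$. It is the Taub--NUT potential of LeBrun \cite{LeB91} in logarithmic coordinates, written through the partial Legendre transform as in Wang--Wang \cite{WW26}. Our only observation concerns its growth.

For $(t,z_2)\in\R\times\C$, put $\varrho=(t^2+|z_2|^2)^{1/2}$. The function
\[
v=t\log(t+\varrho)-\varrho+\tfrac12t^2-\tfrac14|z_2|^2
\]
is harmonic on $\{t+\varrho>0\}$, and $v_{tt}=1+1/\varrho>0$. The equation $\mathrm{Re}\,z_1=v_t=t+\log(t+\varrho)$ defines a smooth function $t$ on all of $\C^2$. Set
\[
u=4(t\,\mathrm{Re}\,z_1-v)=4\varrho+2t^2+|z_2|^2 .
\]
Then $u_{1\ov1}=1/v_{tt}>0$ and $\det u_{i\ov j}=-4v_{z_2\ov z_2}/v_{tt}=1$.

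If $t\geq1$, then $t\leq\mathrm{Re}\,z_1$. If $t\leq0$, then $t+\varrho\leq|z_2|$, so $|t|\leq|z_1|+|z_2|$. Hence $0<u\leq C(1+|z|^2)$. However, $u(x,0)\sim2e^x$ as $x\to-\infty$, so $u$ is not a polynomial.

\end{document}
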